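\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\DeclareMathOperator{\Spec}{Spec}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{PROP}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Threefolds of globally $F$-regular type]{Bigness of nef anti-canonical divisors on threefolds of globally $F$-regular type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

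\begin{document}

\begin{abstract}
Cascini, Kawakami and Takagi showed that a nef anti-canonical divisor on a smooth projective threefold of globally $F$-regular type is big. We give a short proof, which uses neither the minimal model program nor rational connectedness, and which also applies to Gorenstein threefolds.
\end{abstract}

\maketitle

\section{Introduction}

Under reduction modulo $p$, klt singularities correspond to strongly $F$-regular singularities. The projective counterpart of strong $F$-regularity is Smith's global $F$-regularity \cite{Smith00}. Schwede and Smith \cite{SS10} showed that varieties of Fano type in characteristic zero are of globally $F$-regular type, and asked about the converse.

\begin{conj}[{\cite[Question 7.1]{SS10}}]\label{conj}
Every projective variety $X$ of globally $F$-regular type is of Fano type: there is a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample.
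\end{conj}

This is known for Mori dream spaces \cite{GOST} and for surfaces (\cite{GT}, \cite{HP15}, \cite{Okawa17}). Cascini, Kawakami and Takagi \cite{CKT} settled the case of smooth threefolds with $-K_X$ nef. Here the reductions of $-K_X$ are big, and one has to deduce that $(-K_X)^3>0$. The obstacle is that the reductions of a nef divisor need not be nef (see \cite{Langer15} and \cite[Section 4]{CKT}).

The proof in \cite{CKT} excludes the numerical dimensions $\nu(-K_X)=0,1,2$ one at a time. For $\nu=2$ it uses the existence and termination of flops, and the base point free theorem for threefolds in positive characteristic. For $\nu=1$ it uses rational connectedness, the classification of extremal contractions, Kawamata's semi-ampleness theorem, and the case $\nu=2$. We replace all of this with one statement about surfaces, proved from the Riemann--Roch and Hodge index theorems.

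\begin{PROP}[Proposition \ref{prop:surface}]\label{introprop}
Let $L$ be a nef divisor on a smooth projective surface $S$ over an algebraically closed field of characteristic zero, with $H^1(S,\sO_S)=0$. If $h^1(S,\sO_S(-mL))\to\infty$ as $m\to\infty$, then some positive multiple of $L$ has a nonzero section.
\end{PROP}

Applying it to a hyperplane section, we recover the main theorem of \cite{CKT}.

\begin{theo}[Theorem \ref{mainthm}]\label{introthm}
Over an algebraically closed field of characteristic zero, every smooth projective threefold $X$ of globally $F$-regular type with $-K_X$ nef is weak Fano, that is, $-K_X$ is nef and big.
\end{theo}

To outline the proof, put $L=-K_X$. Reduction modulo $p$ shows that $L^2\cdot M>0$ for every movable divisor $M>0$ on whose components a multiple of $L$ has nonzero sections (Lemma \ref{lem:reduction}). If a multiple of $L$ moves, we take its movable part for $M$ and obtain $L^3>0$. If none does, then Riemann--Roch forces $h^1(S,\sO_S(-mL))\to\infty$ on a hyperplane section $S$. Proposition \ref{introprop} and the same lemma then show that $L|_S$ is nef and big, so these cohomology groups vanish, a contradiction. The argument also covers Gorenstein threefolds (Remark \ref{rem:Gorenstein}; compare \cite[Remark 6.11]{CKT}).

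Several of the ideas come from earlier work. Lemma \ref{lem:reduction} is a version for movable divisors of an argument that \cite{CKT} applies to fibers of a morphism (see Lemmas 5.2 and 6.5 there). Playing $h^2(X,\sO_X(-K_X))$ against Riemann--Roch is the method of Bauer and Peternell \cite[Section 2]{BP04}, who obtain $\kappa(-K_X)\geq 1$ by Mori theory for smooth rationally connected threefolds with $-K_X$ nef. The rank two extension and the Hodge index argument behind Proposition \ref{introprop} follow Mumford \cite{Mumford78} and Reider \cite{Reider88}. Miyaoka \cite{Miyaoka88} used such extensions, together with Donaldson's theorem on stable bundles, to prove non-vanishing in numerical dimension one; here a count of sections takes the place of stability. Finally, negative powers of nef line bundles are the subject of the recent preprint \cite{Du}. We have not seen its full text, and it may contain Proposition \ref{introprop}, for which we claim no priority. Our proofs do not rely on any of the papers cited in this paragraph.

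\section{Preliminaries}

\subsection{Notation and terminology}
Throughout, $k$ is an algebraically closed field of characteristic zero. Curves, surfaces and threefolds are integral. If $D$ is a Cartier divisor on a projective variety $X$ and $V\subseteq X$ is a subvariety, we write $H^i(V,D)$ for $H^i(V,\sO_X(D)|_V)$, and $h^i(V,D)$ for its dimension.

\subsection{Reduction modulo $p$}
A projective variety $X$ over $k$, together with finitely many subvarieties, line bundles and sections, is obtained by base change from a flat projective \emph{model} over a finitely generated $\Z$-subalgebra $A\subset k$ (see, for instance, \cite{MS11}). A subscript $\mu$ denotes the fiber over a closed point $\mu\in\Spec A$. A property holds for \emph{general} $\mu$ if it holds for all closed points of a dense open subset. Enlarging $A$ only extends the ground fields of the fibers, so we may do this freely.

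For general $\mu$, the chosen subvarieties remain integral, and smoothness and ampleness are preserved. Intersection numbers of the chosen line bundles and subvarieties are preserved as well, because Euler characteristics are constant in flat families.

\subsection{Varieties of globally $F$-regular type}

\begin{defn}[\cite{Smith00}]
A normal projective variety $V$ over a finite field is \emph{globally $F$-regular} if, for each effective Cartier divisor $D$, the natural map $\sO_V\to F^e_*\sO_V(D)$ of $\sO_V$-modules splits for some $e\geq 1$. A normal projective variety $X$ over $k$ is \emph{of globally $F$-regular type} if $X_\mu$ is globally $F$-regular for general $\mu$.
\end{defn}

The proof of Theorem \ref{introthm} uses only the following two consequences.

\begin{prop}\label{prop:GFR}
If $X$ is of globally $F$-regular type, then
\begin{enumerate}
\item $-K_{X_\mu}$ is big for general $\mu$, and
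\item $H^i(X,\sO_X)=0$ for all $i>0$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), see \cite[Theorem 4.3]{SS10}. The vanishing in (2) holds on $X_\mu$ by \cite[Corollary 4.3]{Smith00}, hence on $X$ by semicontinuity.
\end{proof}

\subsection{Riemann--Roch and vanishing theorems}
For a divisor $D$ on a smooth projective surface $S$, Riemann--Roch gives
\begin{equation}\label{RR2}
\chi(S,D)+\chi(S,-D)=D^2+2\chi(S,\sO_S).
\end{equation}
On a smooth projective threefold $X$, where $-K_X\cdot c_2(X)=24\chi(X,\sO_X)$, it gives
\begin{equation}\label{RR3}
\chi(X,-mK_X)=\frac{m(m+1)(2m+1)}{12}(-K_X)^3+(2m+1)\chi(X,\sO_X).
\end{equation}
If $D$ is nef and big on a smooth projective variety $V$ over $k$, then $H^i(V,-D)=0$ for $i<\dim V$ \cite[Theorem 2.64]{KM98}. We need this only for ample $D$ (Kodaira vanishing) and for surfaces (Ramanujam vanishing).

\section{A non-vanishing theorem for surfaces}

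In this section, we prove Proposition \ref{introprop}.

\begin{prop}\label{prop:surface}
Let $S$ be a smooth projective surface over $k$ with $H^1(S,\sO_S)=0$, and let $L$ be a nef divisor on $S$. If $h^1(S,-mL)\to\infty$ as $m\to\infty$, then $H^0(S,mL)\neq 0$ for some $m\geq 1$.
\end{prop}

\begin{proof}
Assume that $H^0(S,mL)=0$ for all $m\geq1$. Then $L$ is not big, so $L^2=0$. Since $H^1(S,\sO_S)=0$, numerically trivial line bundles on $S$ are torsion. Hence
\begin{equation}\label{noteff}
\text{$L$ is not numerically equivalent to a $\Q$-divisor $\geq 0$.}
\end{equation}
Fix a very ample divisor $H$. As $L\not\equiv0$, the Hodge index theorem gives $L\cdot H>0$. Fix also a positive integer $d\geq K_S\cdot H$, and choose $m\geq1$ so large that
\[
h^1(S,-2mL)>0\quad\text{and}\quad h^1(S,-mL)\geq h^0(S,2K_S)+\frac{d(d+1)}{2}.
\]

\textbf{Step 1 (A rank two bundle).}
By the choice of $m$, there is a non-split extension
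\begin{equation}\label{ext}
0\to\sO_S(-mL)\to\sE\to\sO_S(mL)\to0.
\end{equation}
We have $\det\sE\cong\sO_S$, so $\sE^\vee\cong\sE$, and $\chi(S,\sE)=2\chi(S,\sO_S)>0$ by \eqref{RR2}. Neither $mL$ nor $-mL$ has a nonzero section, so $H^0(S,\sE)=0$ and $H^1(S,-mL)$ injects into $H^1(S,\sE)$. By Serre duality,
\begin{equation}\label{many}
h^0(S,\sE(K_S))=h^2(S,\sE)=\chi(S,\sE)+h^1(S,\sE)>h^1(S,-mL).
\end{equation}
In particular, there is a nonzero map $\sO_S(-K_S)\to\sE$. The saturation of its image is reflexive of rank one, so it is a line bundle $\sO_S(N)$, and $|K_S+N|\neq\emptyset$. We obtain an exact sequence
\begin{equation}\label{sat}
0\to\sO_S(N)\to\sE\to\mathcal{I}_Z\otimes\sO_S(-N)\to0,
\end{equation}
where $Z\subset S$ is a finite subscheme. Computing $\chi(S,\sE)=2\chi(S,\sO_S)$ again from \eqref{sat} and \eqref{RR2}, we find that
\[
N^2=\operatorname{length}Z\geq0.
\]

\textbf{Step 2 ($N\cdot H\geq0$).}
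Since $|K_S+N|\neq\emptyset$, we have $h^0(S,K_S-N)\leq h^0(S,2K_S)$. Twisting \eqref{sat} by $K_S$ and using \eqref{many}, we get
\[
h^0(S,K_S+N)\geq h^0(S,\sE(K_S))-h^0(S,2K_S)>\frac{d(d+1)}2.
\]
Vanishing to order $d$ at a point $x\in S$ imposes at most $d(d+1)/2$ linear conditions. Hence some member of $|K_S+N|$ has multiplicity at least $d$ at $x$. Intersecting it with a general member of $|H|$ through $x$ gives $(K_S+N)\cdot H\geq d\geq K_S\cdot H$. Thus $N\cdot H\geq0$.

\textbf{Step 3 (Conclusion).}
As $N\cdot H\geq0>-mL\cdot H$, the subsheaf $\sO_S(N)$ of $\sE$ is not contained in $\sO_S(-mL)$. The composite $\sO_S(N)\to\sE\to\sO_S(mL)$ is therefore nonzero. It is not an isomorphism, since \eqref{ext} does not split. So it vanishes along a nonzero effective divisor $D\sim mL-N$, and $N\cdot L=-D\cdot L\leq0$ because $L$ is nef.

Put $c\coloneqq(N\cdot H)/(L\cdot H)\geq0$. Then
\[
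(N-cL)\cdot H=0\quad\text{and}\quad(N-cL)^2=N^2-2c\,N\cdot L\geq0,
\]
so $N\equiv cL$ by the Hodge index theorem. Thus $D\equiv(m-c)L$, and $m-c>0$ since $D\cdot H>0$. This contradicts \eqref{noteff}.
\end{proof}

\section{On movable divisors under reduction modulo $p$}

In this section, we turn bigness modulo $p$ into an inequality in characteristic zero. This requires the reduction of $L$ to be nef only along one movable divisor.

\begin{lem}[{cf.~\cite[Lemmas 5.2 and 6.5]{CKT}}]\label{lem:reduction}
Let $X$ be a smooth projective threefold over $k$, and let $L$ be a nef divisor such that $L_\mu$ is big for general $\mu$. Let $M$ be a nonzero effective divisor, with prime components $S_1,\dots,S_r$, such that $|M|$ has no fixed component. If there is an integer $m\geq1$ with $H^0(S_i,mL)\neq0$ for all $i$, then $L^2\cdot M>0$.
\end{lem}

\begin{proof}
Choose an ample divisor $H$ and nonzero sections $s_i\in H^0(S_i,mL)$. The zero set of $s_i$ is a finite, possibly empty, union of curves $C_{ij}$. Take a model of all these data and fix a general $\mu$.

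First, $L_\mu$ is nef on each $S_{i,\mu}$. Indeed, let $C\subset S_{i,\mu}$ be a curve. If $s_{i,\mu}$ does not vanish identically on $C$, then $L_\mu\cdot C\geq0$. Otherwise $C=C_{ij,\mu}$ for some $j$, and $L_\mu\cdot C=L\cdot C_{ij}\geq0$.

Next, for $P\in\{L,H\}$ and every prime divisor $G$ on $X_\mu$, we claim that
\begin{equation}\label{nonneg}
P_\mu\cdot M_\mu\cdot G\geq0.
\end{equation}
If $G$ is not one of the $S_{i,\mu}$, then $M_\mu\cdot G$ is an effective $1$-cycle supported on $\bigcup_iS_{i,\mu}$, where $P_\mu$ is nef. If $G=S_{i,\mu}$, then the left-hand side equals $P\cdot M\cdot S_i$. This is nonnegative because $P$ is nef on $X$ and some member of $|M|$ does not contain $S_i$. The claim follows.

Since $L_\mu$ is big, $L_\mu-\varepsilon H_\mu$ is $\Q$-linearly equivalent to an effective $\Q$-divisor for some rational $\varepsilon>0$. By \eqref{nonneg},
\[
P\cdot M\cdot(L-\varepsilon H)=P_\mu\cdot M_\mu\cdot(L_\mu-\varepsilon H_\mu)\geq0.
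\]
Taking $P=L$ and then $P=H$, we conclude that
\[
L^2\cdot M\geq\varepsilon\,L\cdot H\cdot M\geq\varepsilon^2H^2\cdot M>0.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}

\begin{thm}\label{mainthm}
Suppose that $X$ is a smooth projective threefold over $k$ of globally $F$-regular type and that $-K_X$ is nef. Then $-K_X$ is big.
\end{thm}

\begin{proof}
Put $L\coloneqq-K_X$. By Proposition \ref{prop:GFR}, $L_\mu$ is big for general $\mu$, $H^1(X,\sO_X)=0$ and $\chi(X,\sO_X)=1$. Serre duality gives $h^2(X,mL)=h^1(X,-(m+1)L)$. Since $L^3\geq0$, it follows from \eqref{RR3} that
\begin{equation}\label{growth}
h^0(X,mL)+h^1(X,-(m+1)L)\geq\chi(X,mL)\geq2m+1\quad\text{for all }m\geq1.
\end{equation}

\textbf{Step 1 (A multiple of $L$ moves).}
Assume that $h^0(X,mL)\leq1$ for all $m\geq1$. Then $h^1(X,-mL)\to\infty$ by \eqref{growth}. Let $S\subset X$ be a smooth irreducible very ample divisor. For $m\geq0$ the divisor $mL+S$ is ample, so $H^i(X,-mL-S)=0$ for $i=1,2$ by Kodaira vanishing. Therefore
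\[
H^1(X,-mL)\cong H^1(S,-mL)\quad\text{for all }m\geq0.
\]
In particular, $H^1(S,\sO_S)=0$ and $h^1(S,-mL)\to\infty$. By Proposition \ref{prop:surface}, some positive multiple of $L|_S$ has a nonzero section. Lemma \ref{lem:reduction} with $M=S$ now gives $L^2\cdot S>0$, so $L|_S$ is nef and big. But then $H^1(S,-mL)=0$ for all $m\geq1$ by Ramanujam vanishing, a contradiction.

\textbf{Step 2 ($L$ is big).}
By Step 1, we can choose $m\geq1$ with $h^0(X,mL)\geq2$. Write $|mL|=|M|+B$, where $B$ is the fixed part, and fix a nonzero section $s\in H^0(X,mL)$. Since $|M|$ has no fixed component, we may choose the nonzero effective divisor $M$ in its linear system so that it shares no component with the zero divisor of $s$. Then $s$ restricts to a nonzero section on every prime component of $M$, so $L^2\cdot M>0$ by Lemma \ref{lem:reduction}. As $L$ is nef and $B\geq0$,
\[
mL^3=L^2\cdot M+L^2\cdot B>0.
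\]
Hence $L$ is big.
\end{proof}

\begin{rem}\label{rem:Gorenstein}
Theorem \ref{mainthm} remains true if, instead of being smooth, $X$ is normal with $K_X$ Cartier. In that case $X$ is klt \cite[Theorem 3.9]{HW02}, so it has rational singularities and is Cohen--Macaulay \cite[Theorems 5.10 and 5.22]{KM98}. Take a projective resolution $\pi\colon Y\to X$ and put $L\coloneqq\pi^*(-K_X)$. Then $L$ is nef, $L_\mu$ is big for general $\mu$, and $H^i(Y,mL)\cong H^i(X,-mK_X)$ for all $i$ and all $m\in\Z$. In particular, $H^1(Y,\sO_Y)=0$, and Serre duality on $X$ gives
\[
h^i(Y,mL)=h^{3-i}(Y,-(m+1)L).
\]
Thus the polynomial $f(m)\coloneqq\chi(Y,mL)=\frac16L^3m^3+\cdots$ satisfies $f(-1-m)=-f(m)$ and $f(0)=1$. This forces
\[
f(m)=\frac{m(m+1)(2m+1)}{12}L^3+2m+1.
\]
So \eqref{growth} holds on $Y$, and Steps 1 and 2 apply to $(Y,L)$ without change.
\end{rem}

\end{document}
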